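\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

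\title[Scalar curvature in a bi-Lipschitz class]{Nonnegative and uniformly positive scalar curvature in a bi-Lipschitz class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourguignon proved that a metric of nonnegative scalar curvature on a closed manifold can be perturbed to one of positive scalar curvature, unless it is Ricci flat. In this paper, we prove a uniform version of this theorem on open manifolds, for metrics subject to no curvature bound. Let $X$ be a manifold of bounded geometry, no pointed limit of which is bi-Lipschitz to the product of a Euclidean space and a compact space. Every regular covering of a closed manifold whose deck group is not virtually abelian is an example. We show that the scalar curvature of any metric in the bi-Lipschitz class of $X$ can be raised everywhere by a definite amount, up to a factor close to one. In particular, the class contains a metric of nonnegative scalar curvature if and only if it contains one of uniformly positive scalar curvature. The proof converts a failure of the weak Bochner inequality into a compactly supported gain of scalar curvature.
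\end{abstract}
\maketitle

\section{Introduction}
Large scale obstructions to positive scalar curvature, such as the coarse index \cite{Roe} and the Urysohn width \cite{OAI}, exclude only \emph{uniformly} positive scalar curvature. They leave room for metrics whose scalar curvature is positive and decays at infinity. Wang, Xie and Yu \cite{WXY} estimated the rate of this decay on uniformly contractible manifolds of finite asymptotic dimension, and showed by examples that it can be arbitrarily slow. One would like to know which geometries carry nonnegative scalar curvature and yet force it to decay. On a closed manifold, the borderline between nonnegative and positive scalar curvature is occupied by Ricci flat metrics, by a theorem of Bourguignon (see \cite{KW}). We show that the borderline in a bi-Lipschitz class of complete metrics is similarly narrow.

\begin{theorem}\label{thm:main}
Let $(X,h)$ be a complete connected Riemannian manifold of dimension $n\geqslant3$ with bounded geometry and with no split limit. For any $\Lambda\geqslant1$ and $\theta>0$ there exists $\delta>0$ with the following property. For every $g\in\sM_\Lambda$ there is a smooth metric $g'$ such that $e^{-\theta}g\leqslant g'\leqslant e^{\theta}g$ and
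\[ \Sc_{g'}\geqslant \Sc_g-\theta|\Sc_g|+\delta \quad\text{at every point of } X.\]
\end{theorem}

Here $\sM_\Lambda$ is the set of all smooth metrics $g$ with $\Lambda^{-1}h\leqslant g\leqslant\Lambda h$, and the union of the sets $\sM_\Lambda$ is the \emph{bi-Lipschitz class} of $X$. Bounded geometry means that $h$ has bounded curvature and positive injectivity radius; nothing of the kind is asked of $g$. A \emph{limit} of $X$ is a pointed Gromov--Hausdorff limit of a sequence $(X,h,x_i)$. We call it \emph{split} if it is bi-Lipschitz homeomorphic to $\R^k\times Z$, with $k\geqslant0$ and $Z$ a compact metric space. In particular, $X$ in Theorem \ref{thm:main} is noncompact. For coverings, the hypothesis becomes algebraic.

\begin{corollary}\label{cor:cover}
Let $X$ be a connected regular covering of a closed Riemannian manifold of dimension $n\geqslant 3$. If the deck group is not virtually abelian, then the following are equivalent:
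\begin{enumerate}[$(a)$]
\item the bi-Lipschitz class of $X$ contains a metric of uniformly positive scalar curvature;
\item it contains a metric of nonnegative scalar curvature;
\item for some $\Lambda$ and every $\varepsilon>0$, there is $g\in\sM_\Lambda$ with $\Sc_g\geqslant-\varepsilon$.
\end{enumerate}
\end{corollary}

None of these metrics is required to be periodic. The condition on the group cannot be omitted, as $\R^n\to T^n$ shows. Theorem \ref{thm:main} turns every obstruction to uniformly positive scalar curvature in the class into an obstruction to almost nonnegative scalar curvature. We record two instances.

\begin{corollary}\label{cor:obstruction}
Let $X$ be as in Theorem \ref{thm:main}. Suppose either that $X$ is spin with nonzero coarse index, or that $n\geqslant4$ and $X$ has infinite Urysohn $(n-2)$-width. Then for every $\Lambda$ there is $\delta>0$ such that $\inf\Sc_g\leqslant-\delta$ for all $g\in\sM_\Lambda$.
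\end{corollary}

It is asked in \cite{WXY} whether the points of small scalar curvature on a uniformly contractible manifold always form a net. A positive answer follows from the recent width theorem of OpenAI \cite{OAI}; see Lemma \ref{lemma:local}. Combined with Theorem \ref{thm:main}, it shows that the scalar curvature must be uniformly \emph{negative} on a net, unless the manifold has a Euclidean limit.

\begin{corollary}\label{cor:net}
Let $(X,h)$ be a complete uniformly contractible manifold of dimension $n\geqslant3$ with bounded geometry, no limit of which is bi-Lipschitz to $\R^n$. For every $\Lambda$ there are $\delta,r>0$ such that, for all $g\in\sM_\Lambda$, each ball of radius $r$ contains a point where $\Sc_g<-\delta$.
\end{corollary}

We do not classify the split case, and our method needs the bi-Lipschitz bound on $g$ from both sides. The proof shows that only those factors $Z$ matter that have nonnegative Ricci curvature in the synthetic sense, for some weight. This suggests a question.

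\begin{question}
If a regular covering of a closed manifold satisfies $(b)$ but not $(a)$ in Corollary \ref{cor:cover}, does its bi-Lipschitz class contain a smooth Ricci flat metric?
\end{question}

Let us compare Theorem \ref{thm:main} with earlier work. Kazdan \cite{Kazdan} extended Bourguignon's theorem to complete manifolds, and Corvino \cite{Corvino} obtained compactly supported deformations. In both cases the gain depends on the derivatives of the metric, and gives no uniform bound. If $g$ itself has bounded geometry and $\Sc_g\geqslant0$, one can run the Ricci flow and apply the strong maximum principle to limits. This is not available for a general $g\in\sM_\Lambda$. For a nonamenable deck group, $\Sc_g\geqslant 0$ already makes the operator $-4\Delta+\Sc_g$ uniformly positive, so Corollary \ref{cor:obstruction} is then easy; Corollary \ref{cor:cover} does not follow in this way, since it would need a bounded conformal factor. Related stability questions are studied by Mazurowski--Yao \cite{MY} for uniformly bi-Lipschitz metrics and by Bryden--Xie \cite{BX} under a lower Ricci bound.

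Our strategy is to replace the Ricci tensor in Bourguignon's argument by the weak Bochner inequality, which makes sense on homogenization limits of metrics in $\sM_\Lambda$. If it held on such a limit, the theory of $\RCD$ spaces would produce a split limit; see \cite{CMT} for a similar passage to the limit. So it fails by a definite amount. We use the failure to stretch the metric across the level sets of a function, gaining scalar curvature on average. This kind of stretching goes back to the Jang equation in the work of Schoen--Yau \cite{SY}, and is used in \cite{OAI} to enlarge distances at a small cost in curvature. The new point is a choice of equation for which the gain reproduces the Bochner expression, with errors that can be estimated without any curvature bound. Finally, an averaging argument of Blackwell type \cite{Blackwell,Zinkevich} turns gains on average into a pointwise gain. The width theorem of the preprint \cite{OAI} is used only for the width case of Corollary \ref{cor:obstruction} and for Corollary \ref{cor:net}.

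Section \ref{sec:prelim} collects curvature formulas and elliptic estimates. In Section \ref{sec:bochner} we show that the Bochner inequality fails on limits. We raise the scalar curvature on average in Section \ref{sec:average} and pointwise in Section \ref{sec:pointwise}. Appendix \ref{app} treats the nonlinear equation that we use.

\section{Preliminaries}\label{sec:prelim}
In this section, we fix notation and prepare two tools. Until Section \ref{subsec:appl}, $(X,h)$ is as in Theorem \ref{thm:main}. Balls are taken with respect to $h$, and all constants may depend on $(X,h)$.

\subsection{Weighted scalar curvature}
For a metric $g$ and a smooth measure $m=e^{-f}\vol_g$, put $\dv_mY=\dv_gY-Y(f)$ and $\Delta_m=\dv_m\nabla$. Note that $\dv_m$ depends only on $m$. Perelman's weighted scalar curvature is
\[\Sc(g,m)=\Sc_g+2\Delta_gf-|\nabla f|^2.\]
The definition and the formula for conformal changes give
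\begin{gather}
\Sc(g,\Phi^2m)=\Sc(g,m)-4\Phi^{-1}\Delta_m\Phi \quad\text{for }\Phi>0,\label{eq:weight}\\
\Sc_{\hat g}\geqslant e^{2f/(n-1)}\,\Sc(g,m)\quad\text{for } \hat g=e^{-2f/(n-1)}g.\label{eq:conf}
\end{gather}
For a smooth vector field $\nu$ with $|\nu|<1$, we set
\begin{equation}\label{eq:gnu}
g_\nu=g+\frac{\nu^\flat\otimes\nu^\flat}{1-|\nu|^2},\qquad \lambda=-\tfrac12\log(1-|\nu|^2),
\end{equation}
so that $\vol_{g_\nu}=e^\lambda\vol_g$. The next lemma is a variant of the graph comparison in \cite[Section 3]{OAI}.

\begin{lemma}\label{lemma:stretch}
Suppose that $\nu=se$ on an open set, where $e=\nabla v/|\nabla v|$ for a function $v$ without critical points. Let $\II$ and $\nabla^T$ be the second fundamental form and the tangential gradient of the level sets of $v$, and let $H=\dv_m\nu$. Then on that set
\begin{align*}
\Sc(g_\nu,m)-\Sc(g,m)\geqslant{}& 2\dv_m(H\nu)-H^2+s^2|\II|^2+e(s)^2\\
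&+2\langle\nabla^T\log|\nabla v|,\nabla^T\lambda\rangle-|\nabla^T\lambda|^2.
\end{align*}
\end{lemma}
\begin{proof}
Locally $g=\omega^2dv^2+\gamma$, where $\omega=|\nabla v|^{-1}$ and $\gamma$ is the metric of the level sets. Put $S=\dv_me$, and for a function $c$ put
\begin{align*}
P(c)&=(\dv_m(ce))^2+2c\,e(\dv_m(ce))\\
&=c^2(S^2+2e(S))+2Se(c^2)+e(e(c^2))-e(c)^2.
\end{align*}
By the Gauss equation and the variation formula for mean curvature,
\[\Sc(g,m)=\Sc_\gamma-|\II|^2-P(1)+\Big(2\Delta_\gamma f-|\nabla^Tf|^2-2\frac{\Delta_\gamma\omega}{\omega}+2\langle\nabla^T\log\omega,\nabla^Tf\rangle\Big).\]
Let $a=\sqrt{1-s^2}=e^{-\lambda}$. Passing to $g_\nu$ replaces $\omega,f,\II,P(1)$ by $e^\lambda\omega$, $f+\lambda$, $a\II$, $P(a)$. The bracket changes by $-2\langle\nabla^T\log\omega,\nabla^T\lambda\rangle-|\nabla^T\lambda|^2$. Since $a^2+s^2=1$, we have $P(1)-P(a)=P(s)+e(s)^2+e(a)^2$. Finally, $P(s)=2\dv_m(H\nu)-H^2$.
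\end{proof}

\subsection{Elliptic estimates}
We call $(g,m)$ \emph{$\Lambda$-admissible} if $g\in\sM_\Lambda$ and $m=e^{-f}\vol_g$ with $f$ smooth and $|f|\leqslant1$. By the Harnack, H\"older and Caccioppoli estimates \cite[Chapter 8]{GT}, there are $A\geqslant 1$ and $\alpha>0$, depending on $\Lambda$, such that every positive $\Delta_m$-harmonic function $\psi$ on a ball $B(y,2)$ satisfies
\begin{equation}\label{eq:harnack}
\sup_{B(y,1)}\psi\leqslant A\inf_{B(y,1)}\psi,\qquad \|\nabla\psi\|_{L^2(B(y,r),h)}\leqslant A\psi(y)\,r^{\frac n2-1+\alpha}\quad(r\leqslant1).
\end{equation}

\begin{definition}
Let $x\in X$ and $R\geqslant10$.
\begin{enumerate}
\item $\sP(x,R)$ is the set of smooth positive functions $\psi$ on $X$ with $\psi(x)=1$ that satisfy \eqref{eq:harnack} for all $y\in B(x,R)$. This set is convex.
\item A function $T$ is \emph{$R$-bounded at $x$} if $T=\dv_mJ+V$, where the vector field $J$ and the function $V$ are smooth, are supported in $B(x,R-1)$, and satisfy
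\begin{equation}\label{eq:morrey}
\int_{B(y,r)}(|J|_h^2+|V|)\,d\vol_h\leqslant M r^{n-2+1/R}\qquad(y\in X,\ r\leqslant1)
\end{equation}
with $M=R$. For fixed $m$, these functions also form a convex set.
\end{enumerate}
\end{definition}

Choose a smooth connected domain $\Omega$ with $B(x,R+5)\subset\Omega\subset B(x,R+6)$. Let $G$ be the Dirichlet Green function of $-\Delta_m$ on $\Omega$, and write $\sG T(y)=\int G(y,\cdot)\,T\,dm$.

\begin{lemma}\label{lemma:green}
There is $C=C(\Lambda,R)$ such that the following hold for every $\Lambda$-admissible pair.
\begin{enumerate}[$(1)$]
\item $G(y,x)\geqslant1/C$ if $d(x,y)\leqslant R+4$.
\item If $J,V$ are supported in $B(x,R)$ and satisfy \eqref{eq:morrey}, then $|\sG(\dv_mJ+V)|\leqslant C(M+\sqrt M)$.
\item If $T$ is $R$-bounded at $x$, then $|\int T\varphi\,dm|\leqslant C\|\varphi\|_{H^1(B(x,R),h)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
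As $X$ is noncompact, functions supported in $B(x,R+6)$ satisfy the Sobolev inequality with a constant independent of $x$. Hence the standard bounds \cite{GW} apply: $G(y,z)\leqslant Cd(y,z)^{2-n}$, the integral of $|\nabla G(y,\cdot)|^2$ over $\Omega\setminus B(y,r)$ is at most $Cr^{2-n}$, and $G$ has a matching lower bound near an interior pole. The last bound and the Harnack inequality give (1). In $\int(|J||\nabla G|+|V|G)\,dm$, the dyadic annulus of radius $r$ about $y$ contributes at most $C(\sqrt M r^{1/(2R)}+Mr^{1/R})$, which gives (2). By (2), we have $\|V\|^2_{H^{-1}(\Omega)}\leqslant C\int V\,\sG V\,dm\leqslant C$, and (3) follows after multiplying $\varphi$ by a cutoff.
\end{proof}

\section{Failure of the Bochner inequality on limits}\label{sec:bochner}
In this section, we use the absence of split limits. Throughout, $N=2n+2$.

\subsection{Dirichlet forms on a limit}
By Cheeger--Gromov compactness, a limit $X_\infty$ of $X$ is a smooth manifold with a $C^1$ metric $h_\infty$, and the convergence is realized by smooth embeddings of an exhaustion of $X_\infty$ into $X$. Consider a measure $\mu$ on $X_\infty$ whose density has a logarithm of uniformly bounded oscillation on unit balls, and a measurable inner product on $T^*X_\infty$ uniformly comparable to that of $h_\infty$. Write $\Gamma(u,w)$ for the inner product of $du$ and $dw$. Let $L$ and $P_t$ be the generator and the semigroup of the Dirichlet form $\int\Gamma(u,u)\,d\mu$. We define
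\begin{equation}\label{eq:B}
\fB(u,\zeta)=\int\Big(\tfrac12\Gamma(u,u)L\zeta+Lu\,\Gamma(u,\zeta)+\big(1-\tfrac1N\big)\zeta\,(Lu)^2\Big)d\mu,
\end{equation}
where $L$ annihilates constants.

We need three facts about $\RCD(0,N)$ spaces.
\begin{itemize}
\item Suppose that a strongly local Dirichlet form with carr\'e du champ $\Gamma$ has a complete intrinsic distance inducing the topology, that functions with $\Gamma(u,u)\leqslant1$ have continuous representatives, and that volumes of balls grow at most exponentially. If
\begin{equation}\label{eq:BL}
\Gamma(P_tu,P_tu)+\tfrac{2t}N(LP_tu)^2\leqslant P_t\Gamma(u,u)
\end{equation}
for all $t>0$ and all $u$ in the form domain, then the space is $\RCD(0,N)$ \cite{AGS,EKS}.
\item Pointed $\RCD(0,N)$ spaces with normalized measures form a compact class for measured Gromov--Hausdorff convergence \cite{EKS,GMS}.
\item An $\RCD(0,N)$ space that contains a line is a product $\R\times Z$, where $Z$ is a point or an $\RCD(0,N-1)$ space \cite{Gigli}.
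\end{itemize}
In our situation the intrinsic distance is bi-Lipschitz to that of $h_\infty$, so all hypotheses of the first fact hold except possibly \eqref{eq:BL}.

\begin{lemma}\label{lemma:fail}
There are $F,F'\in C_c^\infty(X_\infty)$ and $c\in\R$ such that $u=(1-L)^{-1}F$ and $\zeta=c+(1-L)^{-1}F'$ satisfy $\inf\zeta>0$ and $\fB(u,\zeta)<0$.
\end{lemma}
\begin{proof}
Suppose not. Let $\mathcal D=(1-L)^{-1}(C_0\cap L^2)$. Approximating the data both uniformly and in $L^2$, and letting $c\to0$, we get $\fB(u,\zeta)\geqslant0$ for all $u,\zeta\in\mathcal D$ with $\zeta\geqslant0$. Volume doubling and the Poincar\'e inequality hold uniformly on unit balls. So the heat kernel is continuous and has Gaussian bounds \cite{Sturm}, and $P_t$ preserves $\mathcal D$. For $0<s<t$, integration by parts and Jensen's inequality give
\begin{align*}
\frac{d}{ds}\int\Gamma(P_{t-s}u,P_{t-s}u)P_s\zeta\,d\mu
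&=2\fB(P_{t-s}u,P_s\zeta)+\frac2N\int(LP_{t-s}u)^2P_s\zeta\,d\mu\\
&\geqslant\frac2N\int(LP_tu)^2\zeta\,d\mu.
\end{align*}
Integrate in $s$, and take $\zeta=j(j-L)^{-1}\varphi$ with $0\leqslant\varphi\in C_c$ and $j\to\infty$. This gives \eqref{eq:BL} for $u\in\mathcal D$, and then for all $u$ by density. Thus $X_\infty$, with its intrinsic distance, is $\RCD(0,N)$.

Among the limits of this space with moving base points and renormalized measures, choose one of the form $\R^k\times Z$, with $Z$ a point or an $\RCD(0,N-k)$ space, and with $k$ maximal. If $Z$ were noncompact, then moving the base point along a ray of $Z$ would produce a line, and a further factor $\R$ would split off. So $Z$ is compact. By the Arzel\`a--Ascoli theorem, $\R^k\times Z$ is bi-Lipschitz to a limit of $(X_\infty,h_\infty)$. The latter is also a limit of $X$, contrary to our hypothesis.
\end{proof}

\subsection{Sequences of smooth metrics}
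Let $(g_i,m_i)$ be $\Lambda$-admissible, $x_i\in X$ and $\psi_i\in\sP(x_i,i)$. Put $\mu_i=\psi_im_i$, and let $L_i$ be the weighted Laplacian of $(g_i,\mu_i)$. Let $\fB_i$ be the expression \eqref{eq:B} for $(g_i,\mu_i)$. After passing to a subsequence, $(X,h,x_i)$ converges to a limit $X_\infty$. We regard a compactly supported function on $X_\infty$ as a function on $X$ for large $i$, by means of the comparison embeddings.

\begin{proposition}\label{prop:sequence}
After passing to a subsequence, there are $F,F'\in C_c^\infty(X_\infty)$, $c\in\R$ and $b,c_0,C>0$ such that $u_i=(1-L_i)^{-1}F$ and $\zeta_i=c+(1-L_i)^{-1}F'$ have the following properties.
\begin{enumerate}[$(1)$]
\item $\fB_i(u_i,\zeta_i)\leqslant-5b$.
\item The functions $u_i$, $\zeta_i-c$, $L_iu_i$ and $L_i\zeta_i$ are bounded by $C$ in $L^\infty\cap L^2(\mu_i)$, and $\nabla u_i,\nabla\zeta_i$ are bounded by $C$ in $L^2(\mu_i)$.
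\item $\int_{X\setminus B(x_i,r)}(u_i^2+|\nabla u_i|^2)\,d\mu_i\leqslant C/r^2$.
\item For each fixed $r$ and all large $i$, we have $\zeta_i\geqslant c_0$ on $B(x_i,r)$. On this ball $\nabla u_i$ is bounded in $L^q$ for some $q>2$, independently of $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
We apply the compactness theorem for $H$-convergence \cite{MT,HMN} on an exhaustion of $X_\infty$. Along a subsequence, the densities of $\mu_i$ converge locally weakly-$*$ to that of a measure $\mu$, and the coefficients $g_i^{-1}\mu_i$ $H$-converge to $\Gamma\mu$. Local ellipticity bounds are preserved, so by \eqref{eq:harnack} the pair $(\Gamma,\mu)$ is of the kind considered above. Take $F,F',c$ from Lemma \ref{lemma:fail}.

Part (2) follows from the maximum principle and the energy identity. For (3), test the equation of $u_i$ with $\varphi^2u_i$, where $\varphi=0$ on $B(x_i,r/2)\supset\supp F$, $\varphi=1$ outside $B(x_i,r)$, and $|\nabla\varphi|\leqslant C/r$. By $H$-convergence and the De Giorgi estimate, $u_i\to u$ and $\zeta_i\to\zeta$ locally uniformly and weakly in $H^1_{\mathrm{loc}}$; the limits are identified by uniqueness of solutions of finite energy. This and Meyers' higher integrability theorem \cite{Meyers} give (4). By the div-curl lemma, $|\nabla u_i|^2\mu_i$ and $\langle\nabla u_i,\nabla\zeta_i\rangle\mu_i$ converge locally weakly to $\Gamma(u,u)\mu$ and $\Gamma(u,\zeta)\mu$. Also $L_iu_i=u_i-F$ and $L_i\zeta_i=\zeta_i-c-F'$ converge locally uniformly. In view of (2) and (3), we get $\fB_i(u_i,\zeta_i)\to\fB(u,\zeta)<0$, which gives (1).
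\end{proof}

\section{Raising scalar curvature on average}\label{sec:average}
In this section, we construct a deformation whose gain is positive when averaged against a prescribed weight $\psi$. We use the notation \eqref{eq:gnu}.

\begin{proposition}\label{prop:move}
For every $\Lambda$ there is $R\geqslant10$ with the following property. Let $(g,m)$ be $\Lambda$-admissible, with $m=e^{-f}\vol_g$. Let $x\in X$, $\psi\in\sP(x,R)$ and $0<\tau\leqslant1/R$. Then there are a smooth vector field $\nu$ supported in $B(x,R)$ with $|\nu|\leqslant\tau$, and a function $T$ that is $R$-bounded at $x$, such that $\int T\psi\,dm\geqslant1/R$ and
\begin{equation}\label{eq:move}
\Sc(g_\nu,m)\geqslant\Sc(g,m)+\tau^2T+|\nabla\lambda|^2-\tau^2|\nabla f|^2.
\end{equation}
\end{proposition}
\begin{proof}
Suppose that for each $R=i$ the statement fails for some $(g_i,m_i,x_i,\psi_i,\tau_i)$, and apply Proposition \ref{prop:sequence}. For large $i$ we shall construct $\nu$ and $T$ with bounds independent of $i$, which is a contradiction. We drop the index $i$, keeping in mind that $\tau\to0$.

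\smallskip\noindent\emph{Step 1: the vector field.}
Let $t\in(0,1)$. Let $\xi=\xi_1^n$, where $\xi_1\in C_c^\infty(X_\infty)$ and $0\leqslant\xi_1\leqslant1$. Both will be chosen in Step 4, independently of $i$. For $\eta\in(0,1)$ put $\chi=(\xi^2\zeta+\eta^2)^{1/2}$, which is smooth and positive for large $i$. By Lemma \ref{lemma:exist} there is a smooth function $v$ with $|v|\leqslant\sup|F|$ such that
\[\dv_\mu Y=v-F,\qquad\text{where } Y=\frac{\nabla v}{W},\quad W=\sqrt{1+t^2\chi^2|\nabla v|^2}.\]
Write
\[D=v-F,\qquad p=|Y|,\qquad Z=\chi Y,\qquad \sigma=|Z|=\chi p,\qquad \varepsilon=\tau t.\]
Then $t\sigma<1$ and $W^2=(1-t^2\sigma^2)^{-1}$. For now take $\nu=\varepsilon Z$, so that $s=|\nu|=\varepsilon\sigma<\tau$.

\smallskip\noindent\emph{Step 2: a pointwise inequality.}
We work first on the set where $\nabla v\neq0$, and use Lemma \ref{lemma:stretch}. From $|\nabla v|=\sigma W/\chi$ we get
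\[\nabla\log|\nabla v|=W^2\nabla\log\sigma-\nabla\log\chi .\]
Moreover $\nabla\lambda=\varepsilon^2\sigma\nabla\sigma/(1-s^2)$ and $s^2/(1-s^2)\leqslant W^2-1$. Hence the last two terms in Lemma \ref{lemma:stretch} add up to at least $\varepsilon^2U/(1-s^2)$, where
\[U=2|\nabla^T\sigma|^2-2p\langle\nabla^T\chi,\nabla^T\sigma\rangle=2\chi^2|\nabla^Tp|^2+\tfrac12\langle\nabla^T\chi^2,\nabla^Tp^2\rangle.\]
Since $U\geqslant-\frac12p^2|\nabla\chi|^2$, we have $U/(1-s^2)\geqslant U-\tau^2p^2|\nabla\chi|^2$.

Next, put $H_0=\dv_mZ$. As $\dv_\mu Z=H_0+Z(\log\psi)$, we have
\[2\dv_m(H_0Z)-H_0^2=2\dv_\mu(H_0Z)-(\dv_\mu Z)^2+Z(\log\psi)^2.\]
From $\dv_\mu Z=\chi D+p\,e(\chi)$ and $e(\sigma)=\chi e(p)+p\,e(\chi)$ we obtain
\[e(\sigma)^2-(\dv_\mu Z)^2=\chi^2\big(e(p)^2-D^2\big)+\tfrac12e(\chi^2)e(p^2)-D\,Y(\chi^2).\]
Let $Q=\Sc(g_\nu,m)-\Sc(g,m)$ and $E=p^2|\II|^2+|\nabla p|^2$. Adding up, we find
\begin{equation}\label{eq:Q}
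\begin{split}
\varepsilon^{-2}Q\geqslant{}&2\dv_\mu(H_0Z)+\chi^2\big(E+Y(\log\psi)^2-D^2\big)\\
&+\tfrac12\langle\nabla\chi^2,\nabla p^2\rangle-D\,Y(\chi^2)-\tau^2p^2|\nabla\chi|^2.
\end{split}
\end{equation}
Since $\dv_gY=p\operatorname{tr}\II+e(p)$, we have $E\geqslant(\dv_gY)^2/n$. Also $D=\dv_gY+Y(\log\psi)-Y(f)$. By the Cauchy--Schwarz inequality and $N=2n+2$,
\[E+Y(\log\psi)^2\geqslant\tfrac1ND^2+\tfrac12|\nabla p|^2-Y(f)^2 .\]
We use the term $\frac12\chi^2|\nabla p|^2$ to absorb two errors. First, for $\tau^2\leqslant1/32$,
\[|\nabla\lambda|^2\leqslant4\tau^2\varepsilon^2|\nabla\sigma|^2\leqslant\varepsilon^2\big(\tfrac14\chi^2|\nabla p|^2+8\tau^2p^2|\nabla\chi|^2\big).\]
Second, $\nabla\chi^2=\xi^2\nabla\zeta+2\xi\zeta\nabla\xi$, so that
\begin{align*}
\tfrac12\langle\nabla\chi^2,\nabla p^2\rangle\geqslant{}&\tfrac12\dv_\mu(\xi^2p^2\nabla\zeta)-\tfrac12\xi^2p^2L\zeta-\xi p^2\langle\nabla\xi,\nabla\zeta\rangle\\
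&-\tfrac14\chi^2|\nabla p|^2-4\zeta p^2|\nabla\xi|^2.
\end{align*}
Finally $\varepsilon^2\chi^2Y(f)^2\leqslant\tau^2|\nabla f|^2$. Thus \eqref{eq:Q} yields
\begin{equation}\label{eq:pointwise}
Q+\tau^2|\nabla f|^2-|\nabla\lambda|^2\geqslant\varepsilon^2\big(\dv_\mu J_0+V_0+V_1-9\tau^2p^2|\nabla\chi|^2-\eta^2D^2\big),
\end{equation}
where
\begin{align*}
J_0&=2H_0Z+\tfrac12\xi^2p^2\nabla\zeta,\\
V_0&=-\xi^2\Big(\tfrac12|Y|^2L\zeta+D\langle Y,\nabla\zeta\rangle+\big(1-\tfrac1N\big)\zeta D^2\Big),\\
V_1&=-\xi p^2\langle\nabla\xi,\nabla\zeta\rangle-4\zeta p^2|\nabla\xi|^2-2\xi\zeta D\langle Y,\nabla\xi\rangle.
\end{align*}
Both sides of \eqref{eq:pointwise} are smooth on $X$. On the interior of $\{\nabla v=0\}$ we have $Y=0$ and $D=0$, and the inequality is trivial. So it holds everywhere. Observe that the bracket in $V_0$ is the integrand of \eqref{eq:B}, with $(Y,D)$ in place of $(\nabla u,Lu)$.

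\smallskip\noindent\emph{Step 3: compact support.}
Fix cutoffs $\rho,\rho_1\in C_c^\infty(X_\infty)$ with values in $[0,1]$, such that $\rho=1$ near $\supp\xi$ and $\rho_1=1$ on $\supp\rho$. Redefine $\nu=\varepsilon\rho Z$, and set
\[T=t^2\big(\dv_\mu(\rho J_0)+V_0+V_1+V_2\big),\qquad V_2=-9\tau^2p^2|\nabla\chi|^2-\eta\rho_1 .\]
Let $K$ be the compact set of points of $\supp\rho$ near which $\rho$ is not identically $1$. Near $K$ we have $\xi=0$ and $\chi=\eta$. For fixed $i$, Lemma \ref{lemma:exist} bounds $v$ in $C^3(K)$ independently of $\eta$. Hence $\varepsilon^{-2}Q$, $\varepsilon^{-2}|\nabla\lambda|^2$ and $\dv_\mu(\rho J_0)$ are $O(\eta^2)$ on $K$. We choose $\eta=\eta_i\leqslant1/i$ so small that the term $\eta\rho_1$ dominates these errors, as well as $\eta^2D^2$. Then \eqref{eq:move} holds on all of $X$. Only this choice of $\eta$ depends on derivatives of $g$, and the bounds below do not depend on $\eta$.

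\smallskip\noindent\emph{Step 4: the choice of $t$ and $\xi$.}
By Lemma \ref{lemma:approx}, the norms of $Y-\nabla u$ and $D-Lu=v-u$ in $L^2(\mu)$ are as small as we wish for small $t$ and large $i$, uniformly in $\xi$ and $\eta$. The $L^1(\mu)$-distance between the bracket in $V_0$ and the integrand of $\fB_i(u,\zeta)$ is then small as well. This follows from Proposition \ref{prop:sequence}(2), except for the term $(v-u)\langle\nabla u,\nabla\zeta\rangle$. For that term we use (3) outside a large ball, and inside it we use the $L^q$ bound in (4) together with $|v-u|\leqslant C$.

Fix $t$ so that this distance is at most $b$. By (1) and (3), we then have $\int V_0\,d\mu\geqslant3b$ as soon as $\xi=1$ on a sufficiently large ball. Since $\xi p\leqslant t^{-1}c_0^{-1/2}$, and $p,D,\nabla\zeta$ are bounded in $L^2(\mu)$, we have $\int|V_1|\,d\mu\leqslant b$ if $\sup|\nabla\xi|$ is small enough. Fix $\xi$ with these two properties.

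\smallskip\noindent\emph{Step 5: uniform bounds.}
From now on $C$ may depend on $t$ and the cutoffs, but not on $i$. We have $\chi p\leqslant C$ and $\xi p\leqslant C$. Since $|\nabla\xi|\leqslant C\xi^{1-1/n}$, we get $p|\nabla\xi|\leqslant Cp^{1/n}$. Therefore
\[p|\nabla\chi|\leqslant C(p^{1/n}+|\nabla\zeta|),\qquad |H_0|\leqslant C\big(1+p^{1/n}+|\nabla\zeta|+|\nabla\log\psi|\big).\]
Now $T=\dv_mJ+V$, with $J=t^2\rho J_0$ and $V=J(\log\psi)+t^2(V_0+V_1+V_2)$. These are supported in a ball of fixed radius, on which
\[|J|^2+|V|+p^2|\nabla\chi|^2\leqslant C\big(1+p^{2/n}+|\nabla\zeta|^2+|\nabla\log\psi|^2\big).\]
The integral of the right side over any ball of radius $r\leqslant1$ in that region is at most $Cr^{n-2+\beta}$, for some $\beta>0$ independent of $i$. For $p^{2/n}$ this is H\"older's inequality. For $\log\psi$ it is \eqref{eq:harnack}. For $\zeta$ it follows from the De Giorgi and Caccioppoli estimates, as $\zeta$ and $L\zeta$ are bounded. In particular $\int|V_2|\,d\mu\to0$ as $i\to\infty$. So for large $i$,
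\[\int T\psi\,dm=t^2\int(V_0+V_1+V_2)\,d\mu\geqslant t^2b\geqslant 1/i,\]
$T$ is $i$-bounded at $x_i$, and $\nu$ is supported in $B(x_i,i)$. This is the desired contradiction.
\end{proof}

\section{Raising scalar curvature pointwise}\label{sec:pointwise}
In this section, we prove Theorem \ref{thm:main} and its corollaries.

\subsection{A local deformation}
A gain can be redistributed by a compactly supported change of weight if it is positive against all positive harmonic functions at once. We achieve this by applying Proposition \ref{prop:move} several times.

\begin{proposition}\label{prop:local}
For every $\Lambda$ there is $R_0$, and for every $\theta>0$ there is then $\delta>0$, with the following property. Given $g\in\sM_\Lambda$ and $x\in X$, there are a smooth metric $g'$ and a function $\phi$ with
\[e^{-\theta}g\leqslant g'\leqslant e^\theta g,\qquad|\phi|\leqslant\theta,\qquad \Sc_{g'}\geqslant e^{\phi}\big(\Sc_g+\delta\,\mathbf 1_{B(x,1)}\big),\]
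such that $g'=g$ and $\phi=0$ outside $B(x,R_0)$.
\end{proposition}
\begin{proof}
We take $\sP$ and the radius $R$ of Proposition \ref{prop:move} for the constant $2\Lambda$, and put $R_0=R+6$ and $m=\vol_g$. Constants $C$ depend only on $\Lambda$.

\smallskip\noindent\emph{Step 1: a gain against all weights.}
Let $\mathcal H=H^1(B(x,R),h)$. By \eqref{eq:harnack} and Lemma \ref{lemma:green}, there is $C_1$ that bounds in $\mathcal H$ both the elements of $\sP=\sP(x,R)$ and the functionals $T(\varphi)=\int T\varphi\,dm$ of $R$-bounded functions. We identify $\mathcal H$ with its dual. Put $\gamma=1/(4RC_1^2)$, fix an integer $K\geqslant16RC_1^2/\gamma$, and let $\tau$ be small.

Start with $g_0=g$ and $z_1=1\in\sP$. For $k=1,\dots,K$, choose $\psi_k\in\sP$ with $\|\psi_k-z_k\|\leqslant1/(4RC_1)$. Apply Proposition \ref{prop:move} to $(g_{k-1},m)$ and $\psi_k$, and denote the resulting $g_\nu,\lambda,T$ by $g_k,\lambda_k,T_k$. Let $z_{k+1}$ be the nearest point to $z_k-\gamma T_k$ in the closure of $\sP$ in $\mathcal H$. We have $m=e^{-f_k}\vol_{g_k}$ with $f_k=\lambda_1+\dots+\lambda_k$, and
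\[g\leqslant g_k\leqslant(1+2\tau^2)^Kg,\qquad0\leqslant f_k\leqslant K\tau^2 .\]
So all these pairs are $2\Lambda$-admissible when $\tau$ is small.

For any $\psi\in\sP$, the inequality $T_k(z_k)\geqslant3/(4R)$ gives
\[\|z_{k+1}-\psi\|^2\leqslant\|z_k-\psi\|^2-2\gamma\Big(\frac3{4R}-T_k(\psi)\Big)+\gamma^2C_1^2.\]
Summing over $k$, we see that the $R$-bounded function $T=\frac1K\sum_kT_k$ satisfies $T(\psi)\geqslant1/(2R)$ for all $\psi\in\sP$.

Now add up the inequalities \eqref{eq:move}. As the metrics increase,
\[\tau^2\sum_k|\nabla f_{k-1}|^2_{g_{k-1}}\leqslant\tau^2K^2\sum_k|\nabla\lambda_k|^2_{g_{k-1}}.\]
Hence, if $\tau K\leqslant1$ and $\varepsilon=K\tau^2$, then
\begin{equation}\label{eq:sum}
\Sc(g_K,m)\geqslant\Sc_g+\varepsilon T .
\end{equation}

\smallskip\noindent\emph{Step 2: redistribution.}
From now on gradients and Green functions refer to $g_K$. Let $\rho$ be a cutoff with values in $[0,1]$, equal to $1$ on $B(x,1)$ and supported in $B(x,2)$. Choose $c=c(\Lambda)>0$ so that $S=T-c\rho$ satisfies $S(\psi)\geqslant1/(4R)$ on $\sP$. Write $S=\dv_mJ+V$ and let $w=\sG S$. By Lemma \ref{lemma:green}, $|w|\leqslant C$.

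Let $y$ lie in the shell $\Sigma=\{R+3\leqslant d(x,\cdot)\leqslant R+4\}$. Then $G(y,\cdot)/G(y,x)$ is positive and harmonic on $B(x,R+3)$, so it agrees on $B(x,R+1)$ with an element of $\sP$. Therefore
\begin{equation}\label{eq:shell}
w(y)\geqslant G(y,x)/(4R)\geqslant1/C\qquad\text{for } y\in\Sigma.
\end{equation}
On $\Omega$ put $m_1=e^{-\varepsilon w/2}m$. By \eqref{eq:weight},
\[\Sc(g_K,m_1)=\Sc(g_K,m)-\varepsilon S-\tfrac14\varepsilon^2|\nabla w|^2.\]
To remove the last term, let $\sG_1$ be the Green operator of $(g_K,m_1)$, and put $w_1=\sG_1|\nabla w|^2\geqslant0$. For small $\varepsilon$,
\[\Delta_{m_1}\frac{w^2}2+\dv_{m_1}(wJ)+wV=\Big(1-\frac{\varepsilon w}2\Big)\big(|\nabla w|^2+J(w)\big)\geqslant\tfrac14|\nabla w|^2-|J|^2.\]
Applying $\sG_1$ and Lemma \ref{lemma:green}(2), we get $w_1\leqslant C$. By \eqref{eq:weight}, multiplying $m_1$ by $(1+\varepsilon^2w_1)^2$ adds $4\varepsilon^2|\nabla w|^2/(1+\varepsilon^2w_1)$ to the weighted scalar curvature. So for small $\varepsilon$ the function $\Phi=e^{-\varepsilon w/4}(1+\varepsilon^2w_1)$ satisfies
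\begin{equation}\label{eq:Phi}
-4\Phi^{-1}\Delta_m\Phi\geqslant-\varepsilon S\quad\text{on }\Omega.
\end{equation}

\smallskip\noindent\emph{Step 3: extension to $X$.}
By \eqref{eq:Phi}, $\Phi$ is superharmonic outside $B(x,R)$. It equals $1$ on $\partial\Omega$. By \eqref{eq:shell}, its maximum $a$ on $\Sigma$ is less than $1$ when $\varepsilon$ is small in terms of $\Lambda$. Choose a smooth concave nondecreasing function $\beta$ that is the identity on $(0,a]$ and is constant on $[(1+a)/2,\infty)$. Replace $\Phi$ by $\beta\circ\Phi$ on $\Omega\setminus B(x,R+3)$. This preserves smoothness and \eqref{eq:Phi}, and makes $\Phi$ constant near $\partial\Omega$. Divide by that constant and extend $\Phi$ by $1$ to $X$.

Now \eqref{eq:weight}, \eqref{eq:sum} and \eqref{eq:Phi} give $\Sc(g_K,\Phi^2m)\geqslant\Sc_g+\varepsilon c\rho$ on $X$. We have $\Phi^2m=e^{-f}\vol_{g_K}$, where $f=f_K-2\log\Phi$ is supported in $\Omega$ and $|f|\leqslant C\varepsilon$. By \eqref{eq:conf}, we may take $\phi=2f/(n-1)$, $g'=e^{-\phi}g_K$ and $\delta=\varepsilon c$, with $\tau$ small in terms of $\Lambda$ and $\theta$.
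\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\theta\leqslant1/2$. Take $R_0$ from Proposition \ref{prop:local} for the constant $2\Lambda$. Choose a maximal $1$-separated subset of $X$, so that the unit balls about its points cover $X$. By bounded geometry it splits into finitely many classes, say $l$ of them, such that distinct points of one class are more than $2R_0+1$ apart. The number $l$ does not depend on $\theta$.

Treat the classes in turn. At all points of a class, apply Proposition \ref{prop:local} simultaneously, with $\theta/(2l)$ in place of $\theta$; let $\delta_0$ be the corresponding gain. All intermediate metrics lie in $\sM_{2\Lambda}$. The final metric $g'$ satisfies $e^{-\theta}g\leqslant g'\leqslant e^\theta g$ and
\[\Sc_{g'}\geqslant e^{\phi}\,\Sc_g+e^{-\theta/2}\delta_0\]
for a function $\phi$ with $|\phi|\leqslant\theta/2$. It remains to note that $|e^\phi-1|\leqslant\theta$.
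\end{proof}

\subsection{Applications}\label{subsec:appl}
Take $\theta=1/2$ in Theorem \ref{thm:main}. Then $g'\in\sM_{2\Lambda}$, and
\begin{equation}\label{eq:gap}
\Sc_{g'}\geqslant\delta/2\quad\text{at every point where}\quad\Sc_g\geqslant-\delta/3 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:cover}]
The deck group acts cocompactly, so every limit of $X$ is isometric to $X$. If one were split, the deck group would be quasi-isometric to $\R^k$, hence virtually abelian (see \cite{Shalom}). So Theorem \ref{thm:main} applies, and \eqref{eq:gap} shows that $(c)$ implies $(a)$. The other implications are trivial.
\end{proof}

The width theorem \cite[Theorem 1.1]{OAI} reads as follows. If a complete connected manifold of dimension $d\geqslant4$ satisfies $-4\Delta+\Sc\geqslant\kappa>0$ as quadratic forms, then it admits a continuous map to a simplicial complex of dimension at most $d-2$ whose fibers have diameter at most $C_d/\sqrt\kappa$.

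\begin{proof}[Proof of Corollary \ref{cor:obstruction}]
By \eqref{eq:gap}, it suffices to exclude uniformly positive scalar curvature in the bi-Lipschitz class. The coarse index is an invariant of the class and vanishes for such a metric \cite{Roe}. In the second case we apply the width theorem.
\end{proof}

For manifolds of finite asymptotic dimension, the next lemma is essentially the main theorem of \cite{WXY}.

\begin{lemma}\label{lemma:local}
Let $(X,h)$ be complete and uniformly contractible, with $n\geqslant3$. For all $\Lambda$ and $\kappa>0$ there is $r$ such that no $g\in\sM_\Lambda$ has $\Sc_g\geqslant\kappa$ on a ball $B(x,r)$.
\end{lemma}
\begin{proof}
Suppose that $\Sc_g\geqslant\kappa$ on $B(x,r)$, and put $r_1=r/(10\sqrt\Lambda)$. Choose a smooth function $\rho>0$ with $|\nabla\rho|_g\leqslant1/2$, such that $\rho\geqslant r_1$ on $B(x,2r_1)$ and $\rho^{-2}\geqslant\kappa-\Sc_g$ outside $B(x,r)$. Equip $X\times S^2$ with the metric $g+\rho^2g_{S^2}$ and the measure $\vol_g\otimes\vol_{S^2}$. The weighted scalar curvature is $\Sc_g+2\rho^{-2}(1-|\nabla\rho|^2)\geqslant\kappa$. By \eqref{eq:weight}, the operator $-4\Delta+\Sc-\kappa$ has a positive supersolution. So it is nonnegative, and the width theorem applies.

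Let $K$ be a compact smooth domain between $B(x,r_1/2)$ and $B(x,r_1)$. Then $K\times S^2$ has a finite open cover of multiplicity at most $n+1$ by sets of diameter at most $D=D(n,\kappa)$. For large $r_1$, these sets have small projections to the unit sphere. Using uniform contractibility one skeleton at a time, as in \cite[Section 5.2]{WXY}, we map the nerve of the cover to $X\times S^2$. In the same way we join the composite $K\times S^2\to X\times S^2$ to the inclusion, by a homotopy that moves the $X$-coordinate a distance bounded independently of $r$. For large $r$, the inclusion of pairs
\[(K,\partial K)\times S^2\longrightarrow(X,X\setminus\{x\})\times S^2\]
therefore factors up to homotopy through a pair of complexes of dimension at most $n$. But it is nonzero on $H_{n+2}(\,\cdot\,;\Z/2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:net}]
Every limit of $X$ is a contractible $n$-manifold, so its compactly supported cohomology is concentrated in degree $n$. On the other hand, $H^k_c(\R^k\times Z)\neq0$ for compact $Z$. Hence a split limit would have $k=n$, and $Z$ would be a point. This is excluded by hypothesis. So Theorem \ref{thm:main} applies, and the corollary follows from \eqref{eq:gap} and Lemma \ref{lemma:local}.
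\end{proof}

\appendix
\section{A resolvent equation with bounded flux}\label{app}
In this appendix, we solve the equation used in Section \ref{sec:average} and compare it with the linear resolvent equation. The existence proof is the classical one for prescribed mean curvature; compare \cite{SY} and \cite[Section 3]{OAI}.

\begin{lemma}\label{lemma:exist}
Let $(X,g)$ be complete, $\mu$ a smooth measure, $\vartheta>0$ a smooth function and $F\in C_c^\infty(X)$. There is a smooth function $v$ with $|v|\leqslant\sup|F|$ such that $W=(1+\vartheta^2|\nabla v|^2)^{1/2}$ and $Y=\nabla v/W$ satisfy
\begin{equation}\label{eq:pde}
\dv_\mu Y=v-F,\qquad\int\big(\langle Y,\nabla v\rangle+v^2\big)d\mu\leqslant\int Fv\,d\mu .
\end{equation}
If $\vartheta$ is a constant in $(0,1]$ on a given neighborhood of a compact set $K$, then $\|v\|_{C^3(K)}$ is bounded independently of $\vartheta$.
\end{lemma}
\begin{proof}
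We first prove a local gradient estimate for solutions with $|v|\leqslant\sup|F|$. Give $X\times\R$ the metric $g+\vartheta^2dz^2$ and the measure $\vartheta^{-1}\mu\otimes dz$. The graph of $v$ has unit normal $\mathbf n=(\vartheta^{-1}\partial_z-\vartheta\nabla v)/W$, whose weighted divergence is $-\vartheta(z-F)$. The field $\partial_z$ preserves the metric and the measure. Hence $\Theta=\langle\partial_z,\mathbf n\rangle=\vartheta/W$ satisfies the Jacobi equation
\[\widetilde\Delta\Theta+\big(|\II|^2+\widetilde{\mathrm{Ric}}(\mathbf n,\mathbf n)\big)\Theta=-(\partial_z-\Theta\mathbf n)\big(\vartheta(z-F)\big).\]
Here $\widetilde\Delta$ and $\II$ are the weighted Laplacian and the second fundamental form of the graph, and $\widetilde{\mathrm{Ric}}$ is the ambient Bakry--\'Emery tensor. Thus $\widetilde\Delta\Theta\leqslant-\vartheta+C\Theta$ over a given compact set.

Let $\rho\in C_c^\infty(X)$ with $0\leqslant\rho\leqslant1$. As the mean curvature of the graph is locally bounded, $|\widetilde\Delta\rho|\leqslant C$. At a negative minimum of $\Theta-c\rho$ we would have $0\leqslant-\vartheta+2Cc$. So $\Theta\geqslant c\rho$ for $c=\min_{\supp\rho}\vartheta/(4C)$. This bounds $W$ locally, and the De Giorgi and Schauder estimates \cite{GT} then bound all derivatives of $v$.

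On a closed manifold, the bound $|v|\leqslant\sup|F|$ follows from the maximum principle, and the linearized operator has zeroth order coefficient $-1$. So the continuity method, applied to $sF$ with $0\leqslant s\leqslant1$, gives a solution. It satisfies \eqref{eq:pde} with equality. In general, we solve the equation on the doubles of a smooth exhaustion of $X$, extending $F$ by zero and the other data smoothly. We pass to a limit by the local estimates and Fatou's lemma.

Where $\vartheta$ is a constant in $(0,1]$, the constants $C$ above do not depend on it. Hence $W$ is uniformly bounded near $K$. The function $\vartheta v$ solves a mean curvature equation with bounded gradient and bounded right side, so $W$ is uniformly H\"older continuous there. The Schauder estimates for $\dv_\mu(W^{-1}\nabla v)=v-F$, applied repeatedly, give the last assertion.
\end{proof}

\begin{lemma}\label{lemma:approx}
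In the setting of Proposition \ref{prop:sequence}, let $\kappa>0$. There is $t>0$ such that, for all large $i$ and all $\vartheta\leqslant t$, the solution of Lemma \ref{lemma:exist} for $(g_i,\mu_i,\vartheta,F)$ satisfies
\[\int\big(|Y-\nabla u_i|^2+(v-u_i)^2\big)\,d\mu_i\leqslant\kappa .\]
\end{lemma}
\begin{proof}
We drop the index $i$. Write $\|\cdot\|$ for the norm of $H^1(\mu)$, and put $I=\int Fv\,d\mu\leqslant C$. Testing both equations with $u$ gives
\[\int\big(\langle Y,\nabla u\rangle+vu\big)d\mu=\int Fu\,d\mu=\|u\|^2.\]
Since $|Y|^2\leqslant\langle Y,\nabla v\rangle$, it follows from \eqref{eq:pde} that the integral in the lemma is at most $I-\|u\|^2$.

We estimate $I$ by Lipschitz truncation \cite{AF}. Fix a cutoff $\rho$ with values in $[0,1]$, equal to $1$ on $\supp F$, with $|\nabla\rho|\leqslant\kappa'$, and supported in a ball $B$ of fixed radius about $x_i$. Constants may now depend on that radius. Let $E_\ell\subset B$ be the set where the maximal function of $|\nabla v|$, taken over balls of radius at most $1$, exceeds $\ell$. By the weak type inequality,
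\[\ell^2\mu(E_\ell)\leqslant C\ell\int_{\{|\nabla v|>\ell/2\}}|\nabla v|\,d\mu .\]
Integrate against $d\ell/\ell$ over $[t^{-1/4},t^{-1/2}]$. Since $W\leqslant1+t|\nabla v|$, the right side becomes at most
\[C\int|\nabla v|\min\{2|\nabla v|,t^{-1/2}\}\,d\mu\leqslant C\int\langle Y,\nabla v\rangle\,d\mu\leqslant C.\]
So some $\ell$ in this interval has $\ell^2\mu(E_\ell)\leqslant C/|\log t|$.

The restriction of $v$ to $B\setminus E_\ell$ is $C\ell$-Lipschitz. Extend it to a $C\ell$-Lipschitz function $\bar v$ on $B$ with $|\bar v|\leqslant\sup|F|$. Off $E_\ell$ we have $W\leqslant1+t^{1/2}$. Hence, as $t\to0$ and uniformly in $\vartheta$ and in large $i$,
\[\int_B\big(|\nabla\bar v|^2+\bar v^2\big)d\mu\leqslant I+o(1),\qquad I=\int F\rho\bar v\,d\mu+o(1).\]
By the equation of $u$, we have $\int F\rho\bar v\,d\mu\leqslant\|u\|\,\|\rho\bar v\|\leqslant(1+\kappa')\|u\|\,(I+o(1))^{1/2}$. Therefore $I\leqslant(1+\kappa')^2\|u\|^2+o(1)$. We conclude by choosing first $\kappa'$ and then $t$ small.
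\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} E. Acerbi and N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984).
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann. Probab. 43 (2015).
\bibitem{Blackwell} D. Blackwell, \emph{An analog of the minimax theorem for vector payoffs}, Pacific J. Math. 6 (1956).
\bibitem{BX} E. Bryden and Z. Xie, \emph{Torus and positive mass stability for metrics with Ricci curvature lower bound}, arXiv:2608.09067.
\bibitem{CMT} G. Carron, I. Mondello and D. Tewodrose, \emph{Limits of manifolds with a Kato bound on the Ricci curvature}, Geom. Topol. 28 (2024).
\bibitem{Corvino} J. Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Comm. Math. Phys. 214 (2000).
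\bibitem{EKS} M. Erbar, K. Kuwada and K.-T. Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015).
\bibitem{Gigli} N. Gigli, \emph{The splitting theorem in non-smooth context}, arXiv:1302.5555.
\bibitem{GMS} N. Gigli, A. Mondino and G. Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. 111 (2015).
\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem{GW} M. Gr\"uter and K.-O. Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. 37 (1982).
\bibitem{HMN} H. Hoppe, J. Masamune and S. Neukamm, \emph{$H$-compactness of elliptic operators on weighted Riemannian manifolds}, arXiv:1710.09352.
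\bibitem{Kazdan} J. Kazdan, \emph{Deformation to positive scalar curvature on complete manifolds}, Math. Ann. 261 (1982).
\bibitem{KW} J. Kazdan and F. Warner, \emph{Prescribing curvatures}, Proc. Sympos. Pure Math. 27, Part 2, Amer. Math. Soc., 1975.
\bibitem{MY} L. Mazurowski and X. Yao, \emph{Scalar curvature lower bounds and convergence in measure}, arXiv:2609.34141.
\bibitem{Meyers} N. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963).
\bibitem{MT} F. Murat and L. Tartar, \emph{$H$-convergence}, in Topics in the mathematical modelling of composite materials, Birkh\"auser, 1997.
\bibitem{OAI} OpenAI, \emph{Spectral scalar curvature and uniform Urysohn width}, preprint, October 2026, github.com/openai/math. See also \emph{Positive scalar curvature and uniform codimension-two width}, September 2026, in the same repository.
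\bibitem{Roe} J. Roe, \emph{Index theory, coarse geometry, and topology of manifolds}, CBMS Regional Conference Series 90, Amer. Math. Soc., 1996.
\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem II}, Comm. Math. Phys. 79 (1981).
\bibitem{Shalom} Y. Shalom, \emph{Harmonic analysis, cohomology, and the large-scale geometry of amenable groups}, Acta Math. 192 (2004).
\bibitem{Sturm} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces III. The parabolic Harnack inequality}, J. Math. Pures Appl. 75 (1996).
\bibitem{WXY} J. Wang, Z. Xie and G. Yu, \emph{Decay of scalar curvature on uniformly contractible manifolds with finite asymptotic dimension}, Comm. Pure Appl. Math. 77 (2024).
\bibitem{Zinkevich} M. Zinkevich, \emph{Online convex programming and generalized infinitesimal gradient ascent}, Proc. 20th International Conference on Machine Learning, 2003.
\end{thebibliography}

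\end{document}
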